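# Singular equivalences of centralizer algebras and of endomorphism rings over Dedekind domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Xi classified the centralizer algebras of matrices over a field $k$ up to $k$-linear singular equivalence. We extend their classification to endomorphism rings of finitely generated modules over arbitrary Dedekind domains. We show that every equivalence between these singularity categories is a triangle equivalence. The main step concerns a commutative chain ring $(R,\mathfrak m)$ of length $n$: its triangulated stable category determines, and is determined by, $n$ and $R/\mathfrak m^{\lfloor n/2\rfloor}$. Over any field we also classify centralizer algebras up to singular equivalence of Morita type with level. The optimal uniform level is 2.

## 1. Introduction

For a Noetherian ring $\Gamma$, let $D_{sg}(\Gamma)=D^b(\operatorname{mod}\Gamma)/K^b(\operatorname{proj}\Gamma)$. A *chain ring* is a commutative Artinian local ring $R$ with principal maximal ideal. It is self-injective, so $D_{sg}(R)\simeq\underline{\operatorname{mod}}\,R$ [Bu]. We say that an equivalence $F$ *is a triangle equivalence* if some isomorphism $F\Sigma\cong\Sigma F$ makes it one.

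Let $M$ be a finitely generated module over a Dedekind domain $O$. For a nonzero prime $\mathfrak p$, let $n_1<\dots<n_s$ be the positive integers $a$ such that $O/\mathfrak p^a$ is a direct summand of $M$, and put $n_0=0$. The *gaps* of $M$ are the pairs
$$(\mathfrak p,g)=(\mathfrak p,\;n_i-n_{i-1}),$$
for all $\mathfrak p$ and $i$, counted with multiplicity. We call $g$ the *size* of the gap.

A matrix $c\in M_r(k)$ makes $k^r$ a $k[x]$-module, whose endomorphism ring is the centralizer of $c$. We write its gaps as $(f,g)$, with $f$ monic irreducible.

### Known results

The best previous classification is the following, restated in terms of gaps.

**Theorem (Chen–Xi [CX, Theorem 1.1]).** *Let $A,A'$ be the centralizers of matrices $c,c'$ over a field $k$. The following are equivalent:*

1. *$D_{sg}(A)\simeq D_{sg}(A')$ as $k$-linear triangulated categories.*
2. *$D_{sg}(A)\simeq D_{sg}(A')$ as $k$-linear categories.*
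3. *$c$ and $c'$ are $Sg$-equivalent: some bijection between their gaps of size at least 2 preserves the size and the $k$-algebra $k[x]/(f)$.*

This builds on the case of the algebras $k[x]/(f^n)$, due to Li and Xi [LX]. Related equivalences over $\mathbb C$ were found by Kalck and Karmazyn [KK]. The later papers [HLZ, HMZZ] treat tilting theory and derived equivalences of centralizer algebras.

Over a perfect field, Muro [Mu] proved a general uniqueness theorem for triangulated structures of finite type. It requires models that are linear over that field.

For chain rings not containing a field, I know of two results. Schlichting [Sc] showed that $\mathbb Z/p^2$ and $\mathbb F_p[t]/(t^2)$ have triangle equivalent stable categories. Gao, Külshammer, Kvamme and Psaroudakis [GKKP, Proposition 8.11] constructed additive stable equivalences between chain rings with the same residue field and the same length $n\le3$.

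### New results

Let $\mathbb K$ be any commutative ring. The choice $\mathbb K=\mathbb Z$ imposes no condition.

**Theorem A.** *Let $O,O'$ be Dedekind domains that are $\mathbb K$-algebras. Let $M,M'$ be finitely generated modules over them, with endomorphism rings $\Gamma,\Gamma'$. Then every equivalence of categories $D_{sg}(\Gamma)\to D_{sg}(\Gamma')$ is a triangle equivalence. Moreover, the following are equivalent:*

1. *$D_{sg}(\Gamma)\simeq D_{sg}(\Gamma')$ as $\mathbb K$-linear triangulated categories.*
2. *$D_{sg}(\Gamma)\simeq D_{sg}(\Gamma')$ as $\mathbb K$-linear categories.*
3. *There is a size-preserving bijection $(\mathfrak p,g)\mapsto(\mathfrak p',g)$ between the gaps of $M$ and $M'$ of size at least 2 such that*
$$O/\mathfrak p^{\lfloor g/2\rfloor}\cong O'/\mathfrak p'^{\lfloor g/2\rfloor}\quad\text{as }\mathbb K\text{-algebras}.$$

The Chen–Xi theorem follows by taking $\mathbb K=k$ and $O=O'=k[x]$ (see Lemma 5.4). Theorem A also covers nonlinear equivalences, different ground fields and finite abelian groups. For example, the endomorphism ring of a finite abelian $p$-group is singularly equivalent to a centralizer algebra over $\mathbb F_p$ exactly when all its gaps have size at most 3.

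The core of the proof is the case of chain rings.

**Theorem B.** *Let $(R,\mathfrak m)$ and $(R',\mathfrak m')$ be chain rings of lengths $n,n'\ge2$ that are $\mathbb K$-algebras. Every equivalence $\underline{\operatorname{mod}}\,R\to\underline{\operatorname{mod}}\,R'$ is a triangle equivalence. A $\mathbb K$-linear equivalence exists if and only if $n=n'$ and $R/\mathfrak m^{\lfloor n/2\rfloor}\cong R'/\mathfrak m'^{\lfloor n/2\rfloor}$ as $\mathbb K$-algebras.*

Thus $\mathbb Z[\sqrt p]/(p^2)$ and $\mathbb F_p[t]/(t^4)$ have triangle equivalent stable categories. In general these equivalences do not come from exact functors between the module categories (Corollary 4.2).

Finally, we strengthen the conclusion in the original setting. Let $A,A'$ be finite-dimensional $k$-algebras, and write $A^e=A\otimes_kA^{op}$. Following Wang [W1], a *singular equivalence of Morita type with level $\ell$* is a pair of finite-dimensional bimodules ${}_{A'}X_A$ and ${}_AY_{A'}$, projective on each side, such that
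$$Y\otimes_{A'}X\cong\Omega^\ell_{A^e}A,\qquad X\otimes_AY\cong\Omega^\ell_{A'^e}A'$$
in the stable categories of bimodules. Then $X\otimes_A-$ is a singular equivalence.

Call a gap $(f,g)$ *essential* if $g\ge2$ or $f$ is inseparable.

**Theorem C.** *Let $A,A'$ be the centralizers of matrices $c,c'$ over any field $k$. The following are equivalent:*

1. *$A$ and $A'$ are singularly equivalent of Morita type with some level.*
2. *They are so with every level $\ell\ge2$.*
3. *Some bijection between the essential gaps of $c$ and $c'$ preserves the size and the $k$-algebra $k[x]/(f)$.*

*The bound 2 cannot be lowered. These conditions coincide with $Sg$-equivalence for all $c,c'$ if and only if $k$ is perfect. If $k$ is perfect, every $k$-linear equivalence $D_{sg}(A)\to D_{sg}(A')$ is isomorphic, as a functor, to $X\otimes_A-$ for a pair $(X,Y)$ of level 2.*

Throughout, maps are composed from right to left, and $a_+=\max(a,0)$.

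## 2. Lifting three lattices

Let $V$ be a discrete valuation ring. Let $\tilde V$ be a commutative ring with elements $\varepsilon,t$ such that $\tilde V/(\varepsilon)=V$, the annihilator of $\varepsilon$ is $(\varepsilon)$, and $t$ maps to a uniformizer. Then $t$ is a non-zero-divisor. Put $K=V[1/t]$ and $\tilde K=\tilde V[1/t]$.

A *lattice* in $K^d$, or in $\tilde K^d$, is the span of a basis over $V$, or over $\tilde V$. A *lift* of a lattice $L\subset K^d$ is a lattice $\tilde L\subset\tilde K^d$ with image $L$. Then $\tilde L/\varepsilon\tilde L=L$, so any elements of $\tilde L$ lifting a basis of $L$ form a basis of $\tilde L$.

A family of lattices is *split* if there is one basis $(v_r)$ such that each member has a basis of the form $(t^{a_r}v_r)$. Any two lattices in $K^d$ are split, by the Smith normal form. This fails in $\tilde K^d$. A split family in $K^d$ has a split lift, obtained by lifting the basis.

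The following is a standard property of the Bruhat–Tits building.

**Lemma 2.1.** *If $L,\Lambda,\Lambda'$ are lattices in $K^d$ with $t\Lambda\subset\Lambda'\subset\Lambda$, then $(L,\Lambda,\Lambda')$ is split.*

*Proof.* Choose a basis $(v_r)$ of $\Lambda$ such that $(t^{a_r}v_r)$ is a basis of $L$ and $a_1\le\dots\le a_d$. Both properties survive replacing $v_r$ by $v_r+\sum_{q<r}c_qv_q$ with $c_q\in V$. By Gaussian elimination, such replacements make $\Lambda'/t\Lambda$ a coordinate subspace of $\Lambda/t\Lambda$. ∎

A general triple of lattices is not split. It can nevertheless be lifted with all three Smith normal forms preserved.

**Proposition 2.2.** *Any lattices $L_2\subset L_1\subset L_0$ in $K^d$ have lifts that are pairwise split.*

*Proof.* **Step 1: split lifts of a pair.** Let the additive group $\mathfrak g=\operatorname{End}_K(K^d)$ act on $\tilde K^d$, with $\xi$ acting as $1+\varepsilon\xi$. It is transitive on the lifts of any basis. Hence it is transitive on the lifts of a lattice $L$. The stabilizer of each lift is $\mathfrak e(L)=\{\xi:\xi L\subset L\}$.

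It is also transitive on the split lifts of a pair $(L,L')$. To see this, fix a basis $(v_r)$ of $L$ such that $(t^{a_r}v_r)$ is a basis of $L'$. For a split lift $(\tilde L,\tilde L')$, all maps
$$\tilde L\cap t^a\tilde L'\to L\cap t^aL'$$
are surjective, as one sees in a splitting basis. So $v_r$ lifts to some $\tilde v_r\in\tilde L\cap t^{-a_r}\tilde L'$. Then $(\tilde v_r)$ is a basis of $\tilde L$, and $(t^{a_r}\tilde v_r)$ is a basis of $\tilde L'$. Thus every split lift comes from a lift of our fixed basis, which proves transitivity.

Fix a reference lift $\hat L$ of every lattice $L$. By the above,
$$Z(L,L')=\{\xi\in\mathfrak g:(\hat L,\ \xi\cdot\hat L')\text{ is split}\}$$
is a coset of $\mathfrak e(L)+\mathfrak e(L')$.

**Step 2: a cocycle identity.** Put $\mathfrak e=\mathfrak e(L_0)+\mathfrak e(L_1)+\mathfrak e(L_2)$. Call $L$ *admissible* if $\mathfrak e(L)\subset\mathfrak e$. For admissible $L,L'$, the coset $Z(L,L')$ defines an element $z(L,L')\in\mathfrak g/\mathfrak e$, and $z(L,L)=0$.

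A split triple $(L,L',L'')$ has a split lift of the form $(\hat L,\xi\cdot\hat L',\zeta\cdot\hat L'')$. Then $\xi\in Z(L,L')$, $\zeta\in Z(L,L'')$ and $\zeta-\xi\in Z(L',L'')$. So every split triple of admissible lattices satisfies
$$z(L,L')+z(L',L'')=z(L,L'').\tag{1}$$

**Step 3: a path from $L_1$ to $L_2$.** Put $\Lambda_j=t^jL_1+L_2$ for $j\ge0$. Then $\Lambda_0=L_1$, $\Lambda_j=L_2$ for large $j$, and $t\Lambda_j\subset\Lambda_{j+1}\subset\Lambda_j$.

Each $\Lambda_j$ is admissible. Indeed, take a basis splitting $L_1$ and $L_2$, with exponents $a_r$ and $b_r$. Then $\Lambda_j$ has exponents $c_r=\min(a_r+j,b_r)$, and $\mathfrak e(\Lambda_j)$ consists of the matrices with $(r,s)$-entry in $t^{c_r-c_s}V$. Since
$$c_r-c_s\ge\min(a_r-a_s,\ b_r-b_s),$$
we have $\mathfrak e(\Lambda_j)\subset\mathfrak e(L_1)+\mathfrak e(L_2)$.

By Lemma 2.1, identity (1) applies to $(L_0,\Lambda_j,\Lambda_{j+1})$ and to $(L_1,\Lambda_j,\Lambda_{j+1})$. Subtracting shows that $z(L_0,\Lambda_j)-z(L_1,\Lambda_j)$ is independent of $j$. Comparing $j=0$ with large $j$ gives
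$$z(L_0,L_1)+z(L_1,L_2)=z(L_0,L_2).$$

Now $Z(L_0,L_1)+Z(L_1,L_2)$ is a full coset of $\mathfrak e$, so it contains $Z(L_0,L_2)$. Choose $\xi\in Z(L_0,L_1)$ and $\eta\in Z(L_1,L_2)$ with $\xi+\eta\in Z(L_0,L_2)$. The lifts $\hat L_0$, $\xi\cdot\hat L_1$ and $(\xi+\eta)\cdot\hat L_2$ are pairwise split. ∎

## 3. Triangle equivalences for chain rings

Fix $n\ge2$ and put $m=\lfloor n/2\rfloor$.

### Matrix factorizations

Let $t$ be a non-zero-divisor in a commutative ring $A$. Let $\mathcal H(A)$ be the triangulated homotopy category of matrix factorizations of $t^n$. We recall its description.

- An object $[D]$ is a square matrix $D$ over $A$, invertible over $A[1/t]$, such that $t^nD^{-1}$ has entries in $A$.
- A morphism $[D]\to[D']$ is represented by a pair $(u_0,u_1)$ with $u_0D=D'u_1$. It is zero exactly when $u_0=D'h+h't^nD^{-1}$ for some matrices $h,h'$ over $A$.
- The suspension is given by $\Sigma[D]=[-t^nD^{-1}]$ and $\Sigma(u_0,u_1)=(u_1,u_0)$.

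Termwise split exact sequences give distinguished triangles, and base change is a triangle functor. If $V$ is a discrete valuation ring with uniformizer $t$, then $[D]\mapsto\operatorname{coker}D$ is a triangle equivalence $\mathcal H(V)\to\underline{\operatorname{mod}}\,V/(t^n)$ [Ei, Bu, Or].

Let $\mathcal X(A)\subset\mathcal H(A)$ be the full subcategory of finite sums of the objects $X_i=[t^i]$, for $0<i<n$. Put
$$\gamma_{ji}=(t^{(j-i)_+},t^{(i-j)_+}):X_i\to X_j,\qquad \mu(i,j)=\min(i,j,n-i,n-j).$$
Identify $\Sigma X_i$ with $X_{n-i}$ by $(1,-1)$. The description above gives
$$\begin{aligned}\operatorname{Hom}(X_i,X_j)&=\big(A/t^{\mu(i,j)}A\big)\,\gamma_{ji},\\ \gamma_{lj}\gamma_{ji}&=t^{(l-j)_++(j-i)_+-(l-i)_+}\gamma_{li},\\ \Sigma\gamma_{ji}&=\gamma_{n-j,n-i}.\end{aligned}\tag{2}$$
Since $\mu(i,j)\le m$, the category $\mathcal X(A)$ with its suspension depends only on the ring $A/(t^m)$ and its element $t$.

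The first two formulas also describe $\underline{\operatorname{mod}}\,R$ for a chain ring $R$ of length $n$ with maximal ideal $(\pi)$. There $X_i=R/(\pi^i)$, and $\gamma_{ji}$ is multiplication by $\pi^{(j-i)_+}$.

Let $R'$ be a second chain ring of length $n$, with maximal ideal $(\pi')$. An isomorphism
$$\alpha:R/(\pi^m)\to R'/(\pi'^m)\quad\text{with}\quad\alpha(\pi)=\pi'$$
therefore defines an additive equivalence
$$\Phi_{\alpha,\pi,\pi'}:\underline{\operatorname{mod}}\,R\to\underline{\operatorname{mod}}\,R',\qquad X_i\mapsto X_i',\quad a\gamma_{ji}\mapsto\alpha(a)\gamma'_{ji}.$$

**Proposition 3.1.** *$\Phi_{\alpha,\pi,\pi'}$ is a triangle equivalence.*

*Proof.* **Step 1: a common presentation.** We use Cohen's structure theory [Ma, §§28–29]. Let $\kappa$ be the residue field of $R$.

If $\operatorname{char}\kappa=p>0$, let $C$ be a Cohen ring of $\kappa$, with uniformizer $y=p$. Choose a map $C\to R$ inducing the identity on $\kappa$. Since $C/(p^n)$ is formally smooth over $\mathbb Z/p^n$, the composite $C\to R\to R'/(\pi'^m)$ lifts to $R'$.

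If $\operatorname{char}\kappa=0$, do the same with $\kappa$, which is formally smooth over $\mathbb Q$. Then put $C=\kappa[[y]]$ and send $y$ to zero in both rings.

In both cases, the regular local ring $S=C[[t]]$ has surjections $\rho:S\to R$ and $\rho':S\to R'$ with $\rho(t)=\pi$, $\rho'(t)=\pi'$ and $\alpha\rho\equiv\rho'\pmod{\pi'^m}$.

As $\rho(y)\in(\pi)$, there is an element $\varepsilon\in y+tS$ with $\rho(\varepsilon)=0$. Then $\rho'(\varepsilon)\in(\pi'^m)$, so there is $\varepsilon'\in\varepsilon+t^mS$ with $\rho'(\varepsilon')=0$. Put
$$V=S/(\varepsilon),\qquad V'=S/(\varepsilon'),\qquad\tilde V=S/(\varepsilon^2),\qquad T=S/(\varepsilon\varepsilon').$$
Both $V$ and $V'$ are discrete valuation rings with uniformizer $t$. Comparing lengths gives $V/(t^n)=R$ and $V'/(t^n)=R'$. The element $t$ is a non-zero-divisor in all four rings.

Since $\varepsilon\equiv\varepsilon'\pmod{t^m}$, formulas (2) give identifications
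$$\mathcal X(V)=\mathcal X(V'),\qquad\mathcal X(\tilde V)=\mathcal X(T).\tag{3}$$
They commute with $\Sigma$ and with reduction, and the first one is $\Phi_{\alpha,\pi,\pi'}$.

A distinguished triangle is determined up to isomorphism by its first morphism. So it suffices to prove the following claim: *every morphism of $\mathcal X(V)$ is isomorphic to the first morphism of a triangle that is distinguished for both $V$ and $V'$.*

**Step 2: lifting to $\tilde V$.** Every morphism of $\underline{\operatorname{mod}}\,R$ is isomorphic to an inclusion of modules, by adding an injective module to its target. Write this inclusion as $L_1/L_2\to L_0/L_2$, with $V$-lattices
$$t^nL_0\subset L_2\subset L_1\subset L_0.$$
Take pairwise split lifts $\tilde L_i$, by Proposition 2.2. A split pair has the same relative exponents as its reduction, so $t^n\tilde L_0\subset\tilde L_2\subset\tilde L_1\subset\tilde L_0$.

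Choose bases, and let $P$ and $Q$ be the matrices of $\tilde L_1\to\tilde L_0$ and $\tilde L_2\to\tilde L_1$. There is a termwise split exact sequence
$$0\to[Q]\to[PQ]\oplus[1]\to[P]\to0,$$
with maps $\big(\binom P1,\binom1Q\big)$ and $\big((1,-P),(Q,-1)\big)$. As $[1]\cong0$, it gives a distinguished triangle
$$[Q]\to[PQ]\to[P]\to\Sigma[Q]$$
in $\mathcal H(\tilde V)$. Since the lifts are pairwise split, all three objects are isomorphic to objects of $\mathcal X(\tilde V)$.

We thus obtain morphisms $X\xrightarrow{\varphi}Y\xrightarrow{\psi}Z$ in $\mathcal X(\tilde V)$ with $\psi\varphi=0$. Their reductions $\bar\varphi,\bar\psi$ to $V$ begin a distinguished triangle, and $\bar\varphi$ is isomorphic to the given morphism.

**Step 3: passing to $T$.** By (3), we may regard $\varphi,\psi$ as morphisms of $\mathcal X(T)$, and still $\psi\varphi=0$. Choose a distinguished triangle
$$X\xrightarrow{\varphi}Y\xrightarrow{\iota}N\xrightarrow{q}\Sigma X$$
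in $\mathcal H(T)$, and a morphism $u:N\to Z$ with $u\iota=\psi$.

Over $V$ there is an isomorphism $v:\bar N\to\bar Z$ with $v\bar\iota=\bar\psi$. Then $(v-\bar u)\bar\iota=0$, so $v-\bar u=\bar w\bar q$ for some $\bar w:\Sigma\bar X\to\bar Z$. By (2), $\bar w$ lifts to a morphism $w$ over $T$. Replacing $u$ by $u+wq$, we may assume that $\bar u$ is invertible.

The cone of $u$ is now contractible modulo $\varepsilon$. Let $\partial$ be its differential, and lift a contracting homotopy to a matrix $h$ over $T$. The null-homotopic endomorphism $\partial h+h\partial$ is congruent to the identity modulo $\varepsilon$. It is therefore invertible, because $T$ is local. So the cone is zero and $u$ is invertible.

Consequently $(\varphi,\psi,qu^{-1})$ is a distinguished triangle of $\mathcal H(T)$ lying in $\mathcal X(T)$. Its reductions to $V$ and to $V'$ are both distinguished, and they agree under (3). This proves the claim. ∎

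## 4. Proof of Theorem B

**Proposition 4.1.** *Let $F:\underline{\operatorname{mod}}\,R\to\underline{\operatorname{mod}}\,R'$ be an equivalence, where $R,R'$ are chain rings of lengths $n,n'\ge2$. Then $n=n'$, and $F$ is isomorphic to $\Phi_{\alpha,\pi,\pi'}$ or $\Sigma\Phi_{\alpha,\pi,\pi'}$ for some $\alpha,\pi,\pi'$.*

*Proof.* An equivalence of additive categories is additive. Counting indecomposables gives $n=n'$. Choose generators $\pi,\pi'$ of the maximal ideals. For $1\le i\le n-2$, put $a_i=\gamma_{i+1,i}$ and $b_i=\gamma_{i,i+1}$. Both $a_ib_i$ and $b_ia_i$ are multiplication by $\pi$. Every $\gamma_{ji}$ is a product of $a$'s or of $b$'s.

*Objects.* These facts show that an irreducible map $X_i\to X_j$ can exist only if $|i-j|=1$. In that case $\gamma_{ji}$ is irreducible, because by (2) every composite $X_i\to X_l\to X_j$ of non-isomorphisms lies in $\pi R\gamma_{ji}$.

So $F$ induces an automorphism of the path with vertices $1,\dots,n-1$. After composing with $\Sigma^{-1}$ if necessary, we may assume $FX_i=X_i'$ for all $i$.

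*Scalars.* On $\operatorname{End}(X_m)$, the functor $F$ gives an isomorphism $\alpha:R/(\pi^m)\to R'/(\pi'^m)$. Since $\mu(i,m)=\mu(i,i)$, the module $\operatorname{Hom}(X'_i,X'_m)$ is faithful over $\operatorname{End}(X'_i)$. Scalars act on it in the same way from both sides. Hence $F$ acts on $\operatorname{End}(X_i)$ by the reduction of $\alpha$.

Thus $F$ is $\alpha$-semilinear, and it sends each $\gamma_{ji}$ to a unit multiple of $\gamma'_{ji}$. This finishes the case $n=2$.

*Arrows.* Let $n\ge3$. Successively rescale the identifications $FX_i=X_i'$ so that $F(b_i)=b_i'$ for all $i$. Write $F(a_i)=w_ia_i'$, where $w_i\in R'$ is a unit. Only the class of $w_i$ modulo $\pi'^{\lambda_i}$ matters, where $\lambda_i=\min(i,n-1-i)$.

For $2\le i\le n-2$, apply $F$ to $b_ia_i=a_{i-1}b_{i-1}$. This gives $(w_i-w_{i-1})\pi'\in(\pi'^{\mu(i,i)})$. Since $\mu(i,i)-1=\min(\lambda_{i-1},\lambda_i)$, we get
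$$w_i\equiv w_{i-1}\pmod{\pi'^{\min(\lambda_{i-1},\lambda_i)}}.$$
The sequence $\lambda_i$ weakly increases up to some index $i_0$ and then weakly decreases. Hence $w_i\equiv w_{i_0}\pmod{\pi'^{\lambda_i}}$ for all $i$.

Replace $\pi'$ by $w_{i_0}\pi'$. This leaves $b_i'$ unchanged and makes $F(a_i)=a_i'$ for all $i$. Finally, $\alpha(\pi)=\pi'$. This is trivial if $m=1$, and otherwise follows by applying $F$ to $a_{m-1}b_{m-1}$. Therefore $F\cong\Phi_{\alpha,\pi,\pi'}$. ∎

*Proof of Theorem B.* Propositions 3.1 and 4.1 show that every equivalence is a triangle equivalence. The functor $\Phi_{\alpha,\pi,\pi'}$ is $\mathbb K$-linear exactly when $\alpha$ is, so the stated condition is necessary.

Conversely, given $\alpha$ and $\pi$, there is a generator $\pi'$ of $\mathfrak m'$ lifting $\alpha(\pi)$. Any lift works if $m\ge2$, and any generator works if $m=1$. Then $\Phi_{\alpha,\pi,\pi'}$ is the required equivalence. ∎

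The following consequence uses the $K$-theoretic method of [Sc].

**Corollary 4.2.** *Let $p\ge n\ge2$, with $p$ prime. The $\lceil n/2\rceil$ rings*
$$R_e=\mathbb Z[t]/(t^e-p,\ t^n),\qquad\lfloor n/2\rfloor\le e\le n-1,$$
*all have stable category triangle equivalent to $\underline{\operatorname{mod}}\,\mathbb F_p[t]/(t^n)$. The Waldhausen categories $\operatorname{mod}R_e$, with stable isomorphisms as weak equivalences, have pairwise non-isomorphic groups $K_2$.*

*Proof.* The first assertion is Theorem B. Localization and dévissage, as in [Sc], give an exact sequence
$$0=K_2(\mathbb F_p)\to K_2\to R_e^\times\to\mathbb F_p^\times.$$
So the $p$-primary part of $K_2$ is $1+tR_e$. As $p\ge n$, the logarithm identifies it with the additive group $tR_e$. The quotient $tR_e/ptR_e$ has order $p^e$. ∎

## 5. Proof of Theorem A

We decompose $D_{sg}(\operatorname{End}_OM)$ according to the gaps. For centralizer algebras this decomposition is due to Chen and Xi. We give a different proof, which also supplies the bimodules needed for Theorem C. The filtration used is the familiar one underlying the cellular structure of centralizer algebras [XZ].

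First let $O$ be a principal ideal domain and $\pi$ a prime element. For $0=n_0<n_1<\dots<n_s$, put
$$\Gamma=\operatorname{End}_O\Big(\bigoplus_{i=1}^sO/(\pi^{n_i})\Big),\qquad g_i=n_i-n_{i-1},\qquad B_i=O/(\pi^{g_i}).$$
Let $e_i$ be the projection onto the $i$-th summand, with $e_0=0$. The module $e_b\Gamma e_a\cong O/(\pi^{\min(n_a,n_b)})$ is generated by the map $\theta_{ba}$ given by multiplication by $\pi^{(n_b-n_a)_+}$. Define
$$J_i=\{\phi\in\Gamma:\pi^{n_i}\phi=0\},\qquad\Delta_i=\Gamma e_i/J_{i-1}e_i,\qquad\Delta_i^\circ=e_i\Gamma/e_iJ_{i-1}.$$

The $B_i$-module $e_b(J_i/J_{i-1})e_a$ vanishes if $\min(a,b)<i$. Otherwise it is free on
$$\theta_{bi}\theta_{ia}=\pi^{\min(n_a,n_b)-n_i}\theta_{ba}.$$
Hence $\Delta_i$ and $\Delta_i^\circ$ are free over $B_i$, with bases $(\theta_{bi})_{b\ge i}$ and $(\theta_{ia})_{a\ge i}$. Multiplication gives a bimodule isomorphism
$$\Delta_i\otimes_{B_i}\Delta_i^\circ\cong J_i/J_{i-1}.\tag{4}$$
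The same bases show that
$$\theta_{i,i-1}:e_{i-1}\Delta_j\to e_i\Delta_j\quad\text{is bijective for }j\ne i.\tag{5}$$

A map out of, or into, $O/(\pi^{n_i})$ that is killed by $\pi^{n_{i-1}}$ factors uniquely through the quotient, or submodule, of length $n_{i-1}$. So there are projective resolutions
$$0\to\Gamma e_{i-1}\xrightarrow{\cdot\,\theta_{i-1,i}}\Gamma e_i\to\Delta_i\to0,\qquad0\to e_{i-1}\Gamma\xrightarrow{\theta_{i,i-1}\cdot}e_i\Gamma\to\Delta_i^\circ\to0.\tag{6}$$

**Lemma 5.1.** *Let $L$ be a left $\Gamma$-module such that $\theta_{i,i-1}:e_{i-1}L\to e_iL$ is bijective. Then*
$$\operatorname{RHom}_\Gamma(\Delta_i,L)\cong\operatorname{RHom}_O(B_i,e_iL)\quad\text{in }D(B_i).$$
*If $O$ is an algebra over a field $k$ and $L$ is a $\Gamma^e$-module, this holds in $D(B_i\otimes_k\Gamma^{op})$.*

*Proof.* The exact functor $L\mapsto e_iL$ to $O$-modules sends $\Delta_i$ to $B_i$. Choose injective resolutions $L\to I$ and $e_iI\to I'$, taken over $\Gamma^e$ and $O\otimes_k\Gamma^{op}$ in the bimodule case. We obtain a map
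$$\operatorname{Hom}_\Gamma(\Delta_i,I)\to\operatorname{Hom}_O(B_i,I')$$
with the required linearity.

To check that it is a quasi-isomorphism, we may forget this linearity and use projective resolutions. The resolution $[O\xrightarrow{\pi^{g_i}}O]$ of $B_i$ maps to $[e_i\Gamma e_{i-1}\to e_i\Gamma e_i]$ by $1\mapsto\theta_{i,i-1}$ and $1\mapsto e_i$. Our map thus becomes
$$[e_iL\xrightarrow{\theta_{i-1,i}}e_{i-1}L]\longrightarrow[e_iL\xrightarrow{\pi^{g_i}}e_iL],$$
with components $1$ and $\theta_{i,i-1}$. Both are bijective. ∎

**Proposition 5.2.** *Each $\operatorname{RHom}_\Gamma(\Delta_i,\Gamma)$ is perfect over $B_i$. The functors $F_i=\Delta_i\otimes_{B_i}-$ induce an $O$-linear triangle equivalence $\prod_iD_{sg}(B_i)\to D_{sg}(\Gamma)$.*

*Proof.* The functor $F_i$ is exact. By (6), it preserves perfect complexes, and it has the right adjoint $H_i=\operatorname{RHom}_\Gamma(\Delta_i,-)$ on bounded derived categories. The unit $1\to H_iF_i$ is invertible by (6), since $e_i\Delta_i=B_i$ and $e_{i-1}\Delta_i=0$.

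Let $j\ne i$ and $N\in\operatorname{mod}B_j$. By (5) and Lemma 5.1,
$$H_iF_jN\cong\operatorname{RHom}_O(B_i,e_iF_jN).$$
This is perfect over $B_i$, because $e_iF_jN$ is perfect over $O$ and $\operatorname{RHom}_O(B_i,O)\cong B_i[-1]$.

By (4), $\Gamma$ is filtered by the modules $F_j\Delta_j^\circ$. Also $H_iF_i\Delta_i^\circ=\Delta_i^\circ$ is free over $B_i$. Hence $H_i\Gamma$ is perfect.

The adjunctions therefore descend to the singularity categories. There $H_iF_i\cong1$ and $H_iF_j=0$ for $j\ne i$, so $\bigoplus_iF_i$ is fully faithful.

The module $F_i(O/(\pi))$ has the simple module at $e_i$ as a composition factor exactly once. Its other factors belong to idempotents $e_b$ with $b>i$. By descending induction on $i$, the essential image contains every simple module. So it is all of $D_{sg}(\Gamma)$. ∎

**Corollary 5.3.** *For a finitely generated module $M$ over a Dedekind domain $O$, there is an $O$-linear triangle equivalence*
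$$D_{sg}(\operatorname{End}_OM)\simeq\prod_{\text{gaps }(\mathfrak p,g),\ g\ge2}\underline{\operatorname{mod}}\,O/\mathfrak p^g.$$

*Proof.* If $M$ is torsion, decompose it into primary parts, localize, and remove repeated summands by Morita equivalence. Then Proposition 5.2 applies, and gaps of size 1 contribute zero.

In general, write $M=P\oplus M_0$ with $P$ projective and $M_0$ torsion. Put $\Gamma=\operatorname{End}_OM$, and let $e$ be the projection onto $M_0$. Then $\Gamma e=e\Gamma e=\operatorname{End}M_0$. Moreover, $e\Gamma=\operatorname{Hom}(M,M_0)$ is an ideal with hereditary quotient $\operatorname{End}P$.

Since $O/\operatorname{ann}M_0$ is a summand of $M_0$, the left $\Gamma$-module $M_0$ is a summand of $\Gamma e$. Hence $e\Gamma=\Gamma e\oplus\operatorname{Hom}(P,M_0)$ lies in $\operatorname{add}\Gamma e$.

It follows that the adjoint functors $\Gamma e\otimes_{e\Gamma e}-$ and $L\mapsto eL$ are exact and preserve projectives. The unit is invertible. The counit is the inclusion $eL\subset L$. Its cokernel is a module over $\Gamma/e\Gamma$, so it has projective dimension at most 2 over $\Gamma$. Thus $D_{sg}(\Gamma)\simeq D_{sg}(\operatorname{End}M_0)$. ∎

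*Proof of Theorem A.* By (2), two indecomposables in the product of Corollary 5.3 lie in the same factor exactly when there is a nonzero morphism between them. So every equivalence $D_{sg}(\Gamma)\to D_{sg}(\Gamma')$ induces a bijection of factors, and is isomorphic to a product of equivalences between them. Apply Theorem B to each factor. ∎

To recover the Chen–Xi criterion we need the following fact from [LX]. We include a short proof.

**Lemma 5.4.** *If $f,h\in k[x]$ are irreducible and $k[x]/(f)\cong k[x]/(h)$ as $k$-algebras, then $k[x]/(f^r)\cong k[x]/(h^r)$ for all $r$.*

*Proof.* Let $x\mapsto q$ induce an isomorphism $k[x]/(h)\to k[x]/(f)$. It suffices to arrange $f^2\nmid h(q)$. Then the induced map $k[x]/(h^r)\to k[x]/(f^r)$ is surjective, hence bijective by dimension.

If $h$ is separable, then $h(q+f)\equiv h(q)+h'(q)f\pmod{f^2}$ shows that $q$ or $q+f$ works.

Otherwise $f'=0$. If $f^2\mid h(q)$, the map $k[x]/(f^2)\to k[x]/(f)$ has a $k$-algebra section. Then $f$ has a root $x+fu$ modulo $f^2$. This is impossible, since $f(x+fu)\equiv f\pmod{f^2}$. ∎

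## 6. Proof of Theorem C

Now let $O=k[x]$. All assertions are Morita invariant, so we may assume that $A$ is a product of algebras $\Gamma$ as at the start of §5. Put
$$B=\prod B_i,\qquad\Delta=\bigoplus\Delta_i,\qquad\Delta^\circ=\bigoplus\Delta_i^\circ,$$
where the index runs over the essential gaps of all the factors. Define $B',\Delta',\Delta'^\circ$ in the same way for $A'$.

**Lemma 6.1.**

1. *$\Delta^\circ\otimes_A^{\mathbf L}\Delta\cong B$ in $D(B^e)$.*
2. *$\Delta\otimes_B\Delta^\circ\cong A$ in $D_{sg}(A^e)$.*
3. *Let $Z=A$, or let $Z=\Delta\otimes_BN\otimes_B\Delta^\circ$ with $N\in\operatorname{mod}B^e$. Then $\operatorname{Ext}^q_{A^e}(Z,A^e)=0$ for $q>2$.*

*Proof.* (1) Within a factor $\Gamma$, (6) computes $\Delta_i^\circ\otimes^{\mathbf L}_\Gamma\Delta_j$ as $[e_{i-1}\Delta_j\to e_i\Delta_j]$. For $j\ne i$ this is acyclic, by (5). For $j=i$ it is the bimodule $B_i$ in degree zero.

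(2) Work in a factor $\Gamma$. By (6), $\theta_{i,i-1}$ maps $e_{i-1}J_{i-1}=e_{i-1}\Gamma$ bijectively onto $G=e_iJ_{i-1}$. So $G$ is a projective right $\Gamma$-module. It is perfect over $O\otimes_k\Gamma^{op}$, by the exact sequence
$$0\to O\otimes_kG\xrightarrow{x\otimes1-1\otimes x}O\otimes_kG\to G\to0.$$
By Lemma 5.1, the complex
$$H=\operatorname{RHom}_\Gamma(\Delta_i,J_{i-1})\cong\operatorname{RHom}_O(B_i,G)$$
is therefore perfect over $B_i\otimes_k\Gamma^{op}$. Hence $\Delta_i\otimes_{B_i}H$ is perfect over $\Gamma^e$.

By (4) and adjunction, the connecting morphism $J_i/J_{i-1}\to J_{i-1}[1]$ factors through $\Delta_i\otimes_{B_i}H[1]$. It thus vanishes in $D_{sg}(\Gamma^e)$. Induction gives
$$\Gamma\cong\bigoplus_i\Delta_i\otimes_{B_i}\Delta_i^\circ\quad\text{in }D_{sg}(\Gamma^e).$$

If the $i$-th gap is not essential, then $B_i$ is a separable field extension of $k$. In that case $\Delta_i\otimes_{B_i}\Delta_i^\circ$ is a summand of $\Delta_i\otimes_k\Delta_i^\circ$. It has projective dimension at most 2 and can be omitted.

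(3) The exact functor $N\mapsto\Delta\otimes_BN\otimes_B\Delta^\circ$ has a right adjoint on derived categories, which sends $A^e$ to
$$\operatorname{RHom}_A(\Delta,A)\otimes_k\operatorname{RHom}_{A^{op}}(\Delta^\circ,A).$$
The first factor is perfect over $B$ by Proposition 5.2. So is the second, because the $O$-linear anti-automorphism $\theta_{ba}\mapsto\theta_{ab}$ interchanges $\Delta$ and $\Delta^\circ$.

By (6), the product has cohomology in degrees at most 2. Since $B^e$ is self-injective, it is isomorphic to a bounded complex of injective modules in degrees at most 2. This proves the vanishing for $Z=\Delta\otimes_BN\otimes_B\Delta^\circ$.

The case $Z=A$ follows from the filtration with factors (4), since the non-essential factors have projective dimension at most 2. ∎

We use the following standard fact about a finite-dimensional algebra $\Lambda$. If $\operatorname{Ext}^{>0}_\Lambda(L,\Lambda)=0$, then
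$$\underline{\operatorname{Hom}}(L,L')\xrightarrow{\ \sim\ }\operatorname{Hom}_{D_{sg}(\Lambda)}(L,L')\quad\text{for all }L'\in\operatorname{mod}\Lambda.\tag{7}$$
Indeed, the right side is $\varinjlim_q\underline{\operatorname{Hom}}(\Omega^qL,\Omega^qL')$ by [KV], and the hypothesis makes every transition map bijective.

**Proposition 6.2.** *Let $({}_{B'}N_B,\ {}_BN'_{B'})$ be a pair of level 0. Put*
$$U=\Delta'\otimes_{B'}N\otimes_B\Delta^\circ,\qquad W=\Delta\otimes_BN'\otimes_{B'}\Delta'^\circ.$$
*Then the bimodule syzygies $X=\Omega U$ and $Y=\Omega W$ form a pair of level 2 between $A$ and $A'$. Under the equivalences of Proposition 5.2, $X\otimes_A-$ corresponds to $\Sigma^{-1}(N\otimes_B-)$.*

*Proof.* By (6), $U$ and $W$ have projective dimension at most 1 on each side. So $X$ and $Y$ are projective on each side. Lemma 6.1(1) gives
$$W\otimes^{\mathbf L}_{A'}U\cong Z:=\Delta\otimes_B(N'\otimes_{B'}N)\otimes_B\Delta^\circ.$$
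The bimodule $N'\otimes_{B'}N$ is stably isomorphic to $B$, and $\Delta\otimes_k\Delta^\circ$ is perfect over $A^e$. So $Z\cong A$ in $D_{sg}(A^e)$, by Lemma 6.1(2).

Let $P\to U$ and $Q\to W$ be projective covers of bimodules. Since $\operatorname{Tor}_1^{A'}(W,U)=0$, we get an exact sequence
$$0\to Y\otimes_{A'}X\to Y\otimes_{A'}P\to Q\otimes_{A'}U\to Z\to0.$$
Over $A^e$, the module $Y\otimes_{A'}P$ is projective and $Q\otimes_{A'}U$ has projective dimension at most 1. Hence
$$Y\otimes_{A'}X\cong Z[-2]\cong\Omega^2_{A^e}A\quad\text{in }D_{sg}(A^e).$$
For $q\ge1$, dimension shifting and Lemma 6.1(3) give
$$\operatorname{Ext}^q_{A^e}(Y\otimes_{A'}X,A^e)\cong\operatorname{Ext}^{q+2}_{A^e}(Z,A^e)=0.$$
The same vanishing holds for $\Omega^2_{A^e}A$. By (7), these two bimodules are stably isomorphic. The argument for $X\otimes_AY$ is symmetric.

Finally, $X\otimes_A-\cong\Sigma^{-1}(U\otimes_A^{\mathbf L}-)$ on singularity categories, and $U\otimes_A^{\mathbf L}\Delta\cong\Delta'\otimes_{B'}N$. This gives the last assertion. ∎

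*Proof of Theorem C.* The implication (2)⇒(1) is trivial.

**(3)⇒(2).** Lemma 5.4 gives $B\cong B'$. Proposition 6.2 with $N=N'=B$ gives a pair $(X,Y)$ of level 2. Tensoring with $X$ is exact and preserves projective bimodules. So $(X,\Omega^{\ell-2}Y)$ has level $\ell$.

**(1)⇒(3).** Theorem A matches the gaps of size at least 2. To match the remaining essential gaps, we use the $k$-algebra
$$\mathcal Z(A)=\operatorname{End}_{D_{sg}(A^e)}(A).$$
This is singular Hochschild cohomology in degree zero. We recall why it is invariant (compare [W2]).

Let $\mathcal P(A)\subset D_{sg}(A^e)$ be the full subcategory of complexes that are perfect on each side. Tensoring a perfect complex of bimodules with a complex that is perfect on each side gives a perfect complex of bimodules. So derived tensor products descend to these subcategories.

Suppose that $X,Y$ are perfect on each side, and that their two derived products are isomorphic to $A[-\ell]$ and $A'[-\ell]$ in the singularity categories. Then $X\otimes^{\mathbf L}-\otimes^{\mathbf L}Y$ is an equivalence $\mathcal P(A)\to\mathcal P(A')$ taking $A$ to $A'[-\ell]$. Hence $\mathcal Z(A)\cong\mathcal Z(A')$.

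By Lemma 6.1, this also applies to the pairs $(\Delta,\Delta^\circ)$ and $(\Delta',\Delta'^\circ)$. Thus (1) implies $\mathcal Z(B)\cong\mathcal Z(B')$.

For $R=k[x]/(h)$, the algebra $R^e$ is self-injective, so $\mathcal Z(R)=\underline{\operatorname{End}}_{R^e}(R)$. The bimodule maps $R\to R^e$ send $1$ to the multiples of $(h(x)-h(y))/(x-y)$. This element maps to the derivative $h'$ in $R$. Therefore $\mathcal Z(R)=k[x]/(h,h')$, and
$$\mathcal Z(B)=\prod_{\text{essential }(f,g)}k[x]/\big(f^g,(f^g)'\big).$$

Each factor is a nonzero local algebra. The factors with $g\ge2$ already match those of $\mathcal Z(B')$, by Lemma 5.4. By uniqueness of the decomposition into local algebras, we can cancel them. What remains are the fields $k[x]/(f)$ for the essential gaps of size 1. So these gaps match as well.

**Optimality of the level.** Let $c$ be nilpotent with Jordan blocks of sizes 1 and 2, and let $c'=(0)$. Neither has an essential gap, so (3) holds. Here $A'=k$, and $A$ is the Auslander algebra of $k[x]/(x^2)$, of global dimension 2. For any pair of level $\ell$, the bimodule $Y\otimes_kX$ is projective. Hence $2=\operatorname{gldim}A\le\operatorname{pd}_{A^e}A\le\ell$.

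**Comparison with $Sg$-equivalence.** If $k$ is perfect, the essential gaps are exactly those of size at least 2, so (3) is $Sg$-equivalence. Otherwise, let $c$ be the companion matrix of an inseparable irreducible polynomial and let $c'=(0)$. These matrices are $Sg$-equivalent but violate (3).

**Realizing every equivalence.** Let $k$ be perfect, and let $F:D_{sg}(A)\to D_{sg}(A')$ be a $k$-linear equivalence. Then $\Sigma F$ corresponds to an equivalence $\underline{\operatorname{mod}}\,B\to\underline{\operatorname{mod}}\,B'$. By Proposition 6.2, it suffices to realize this by a pair of level 0.

By Proposition 4.1, on each pair of matched factors $R,R'$ the equivalence is $\Phi_{\alpha,\pi,\pi'}$ or $\Sigma\Phi_{\alpha,\pi,\pi'}$, with $\alpha$ linear over $k$. By Hensel's lemma, $R$, $R'$ and their nonzero quotients have unique coefficient fields containing $k$. So
$$R=K[\pi]/(\pi^g),\qquad R'=K'[\pi']/(\pi'^g),\qquad\alpha(K)=K'.$$
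Thus $\alpha$ lifts to a $k$-algebra isomorphism $R\to R'$ sending $\pi$ to $\pi'$, and this isomorphism induces $\Phi_{\alpha,\pi,\pi'}$.

Finally, $\Sigma\cong\Omega$ is induced by the bimodule $\Omega_{R'^e}R'$. It forms a pair of level 0 with itself, since $\Omega^2_{R'^e}R'\cong R'$. Taking the product over all factors gives the required pair. ∎
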